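\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,geometry,babel}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathrm{\scriptscriptstyle T}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\epi}{epi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Mean curvature and the acceptance rate of random-walk Metropolis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
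Quantitative convergence theory for random-walk Metropolis requires a lower
bound on the acceptance probability which holds at every state. For steep
potentials, the available bound uses the operator norm of the Hessian and can
be too cautious by a power of the dimension. We prove a dimension-free bound,
valid at every proposal scale, in terms of the positive principal curvatures of
the graph of the potential. It needs no convexity, no lower bound on the
Hessian and no growth condition. For log-concave targets we prove a converse,
and so characterize uniform acceptance. As a consequence, gradient domination
of the nuclear norm of the Hessian suffices for uniform acceptance, as
suggested by Power, and we find the optimal exponential rate at which
acceptance decays under this condition. The proof compares the distance to the
graph with a reflected Brownian motion.
\end{abstract}

\maketitle

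\section{Introduction}

The random-walk Metropolis (RWM) algorithm samples from a distribution
\[
\pi(\mathrm{d}x)\propto\exp(-U(x))\,\mathrm{d}x,\qquad x\in\R^{d},
\]
using only evaluations of the potential $U$. From the state $x$ it draws a
standard Gaussian vector $Z$, and moves to $x+\sigma Z$ with probability
$\min\{1,\exp(U(x)-U(x+\sigma Z))\}$. Let $\ua_{\sigma}$ be the infimum over
$x$ of the resulting probability of moving. \citet{ALPW} showed that a lower
bound on $\ua_{\sigma}$ turns an isoperimetric inequality for $\pi$ into a
spectral gap bound proportional to $\sigma^{2}$. The problem is then to find
how large $\sigma$ can be before $\ua_{\sigma}$ collapses.

\citet{ALPW} treat potentials with a state-independent Taylor remainder bound,
and \citet{LT} treat Lipschitz perturbations of potentials with Lipschitz
gradient. For steeper potentials, the best general result known to us is due to
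\citet{Power}. Using the generalized smoothness of \citet{Zhang} and
\citet{Li}, he assumes that
\[
\norm{\nabla^{2}U(x)}_{\mathrm{op}}\le G(\norm{\nabla U(x)})
\]
for a function $G$ of at most affine growth, and bounds $\ua_{\sigma}$ by
pairing the proposals $x\pm\sigma Z$. The resulting scale is optimal for
$U(x)=\norm{x}^{p}$. It loses a power of $d$ for product targets and a
logarithm for $\cosh\norm{x}$, and the result does not apply to
$\exp(\norm{x}^{2})$. Power suggests that a similar condition on the nuclear
norm should improve the dependence on dimension, and leaves this open.

The difficulty is that his argument controls $\nabla U$ along the proposed
segment by a differential inequality. This is effective over distances of order
$1/L_{1}$ when $G(s)=L_{0}+L_{1}s$. If $G$ instead bounds the nuclear norm, the
natural scale has $\sigma L_{1}$ of order one, and the segment is too long by a
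factor of $d^{1/2}$.

In this article we work with the shape of the graph of
$U_{\sigma}:=U(\sigma\,\cdot)$ in $\R^{d+1}$. Let
$\kappa_{1},\dots,\kappa_{d}$ be its principal curvatures. Our main result,
Theorem~\ref{thm:main}, shows that if $r\kappa_{i}<1$ and
$\sum_{i}\kappa_{i}/(1-r\kappa_{i})\le M$ everywhere, then
\[
\ua_{\sigma}\ge\bigl(1-e^{-2r^{2}}\bigr)\,\Phi(-M/2),
\]
where $\Phi$ is the standard Gaussian distribution function. In particular,
$\sum_{i}(\kappa_{i})_{+}\le1/2$ implies $\ua_{\sigma}>1/4$. No dimension-free
bound under these hypotheses can exceed $\Phi(-M/2)$. The theorem also applies
when the graph merely lies a bounded distance below such a surface. In that
form its hypothesis is \emph{necessary} for convex $U$, with constants
independent of the dimension (Theorem~\ref{thm:converse}).

Power's question is answered by a special case, in which only the positive
eigenvalues of the Hessian are constrained. Suppose that their sum is at most
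$G(\norm{\nabla U})$ with $G$ concave, and put
$\Lambda=\max_{s\ge0}\{G(s)-s^{2}\}$. Theorem~\ref{thm:trace} gives
$\ua_{\sigma}>1/4$ when $\sigma^{2}\Lambda\le1/16$, and
\[
\ua_{\sigma}\ge\tfrac18\,\bigl(1+2\sigma\Lambda^{1/2}\bigr)^{-7}
\exp(-\sigma^{2}\Lambda/2)\qquad\text{for all }\sigma>0.
\]
The exponent is optimal for every such $G$ with $G(0)>0$. Up to numerical
constants, this contains Power's bound. It enlarges the admissible scale from
$d^{-3/4}$ to $d^{-1/2}$ for interacting quartic models, and from $d^{-1}$ to
$d^{-1/2}$ for spatial Poisson models. For $\cosh\norm{x}$,
$\exp(\norm{x}^{2})$ and similar potentials, Theorem~\ref{thm:main} leads to the
exact limit of $\ua_{\sigma}$ as $d\to\infty$.

The proof starts by bounding the acceptance probability below by the
probability that a Brownian motion in $\R^{d+1}$, started on the graph, lies
above it at time one. We follow the signed distance to the graph, whose
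gradient has unit length however steep $U$ is. Its drift is controlled by mean
curvature down to depth $r$, and a reflecting barrier at that depth makes any
deeper information unnecessary.

Several ingredients have a history. Conditions on the contours of $\pi$ enter
the qualitative theory of \citet{RT} and \citet{JH}, which concerns the tails
in a fixed dimension. \citet{CG} use a constant bound on the trace of the
Hessian for the Metropolis-adjusted Langevin algorithm. For walks in convex
bodies, the analogue of the acceptance probability is the local conductance
\citep{KLS,MN}. Our comparison argument is modelled on heat kernel comparison
\citep{CY}, with the support functions of \citet{Calabi} at points where the
distance is not smooth. The surface used in the converse is one step of the
Bence--Merriman--Osher thresholding scheme for mean curvature flow; see
\citet{Evans}.

\section{Preliminaries and main results}

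\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean norm, $\Delta$ for the Laplacian, and
$\wedge,\vee$ for minimum and maximum. For a symmetric matrix $S$, $S_{+}$ is
its positive part and $\tr_{+}S:=\tr S_{+}$. Thus $\tr_{+}S$ is at most the
nuclear norm of $S$, which is at most $d\norm{S}_{\mathrm{op}}$.

Put $n=d+1$. Let $\mathbb{B}$ be the closed unit ball and $\gamma$ the standard
Gaussian measure in $\R^{n}$, and let $\Xi=(Z,W)\in\R^{d}\times\R$ have law
$\gamma$. We write $\phi=\Phi'$, and use the standard bounds
$\phi(t)/(1+t)\le\Phi(-t)\le\frac12e^{-t^{2}/2}$ for $t\ge0$. The epigraph of
$F\colon\R^{d}\to\R$ is $\epi F=\{(y,v):v\ge F(y)\}$. The potential
$U\colon\R^{d}\to\R$ is Borel measurable, with $e^{-U}$ integrable.

\subsection{Random-walk Metropolis}

Define
\[
\mathcal{E}_{\sigma}(x):=U(x+\sigma Z)-U(x),\qquad
\alpha_{\sigma}(x):=\E\bigl(1\wedge e^{-\mathcal{E}_{\sigma}(x)}\bigr),\qquad
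\ua_{\sigma}:=\inf_{x}\alpha_{\sigma}(x).
\]
If $\ua_{\sigma}\ge1/4$ and $\pi$ has Cheeger isoperimetric constant $\iota$,
then Theorem~18 of \citet{ALPW} and their close coupling estimate show that the
RWM kernel $P$ satisfies
\begin{equation}\label{eq:gap}
\mathsf{Gap}(P)\ge c_{0}\,(1\wedge\sigma^{2}\iota^{2})
\end{equation}
for a numerical constant $c_{0}>0$. We use this only to interpret the examples.

Our first step converts acceptance into Gaussian volume.

\begin{lem}\label{lem:volume}
Let $a>0$, $x\in\R^{d}$, and $p=(x/\sigma,U(x)/a)$. Then
\[
\alpha_{\sigma}(x)\ge\bigl(1\wedge2e^{-a^{2}/2}\bigr)\,
\gamma\bigl(\epi(U_{\sigma}/a)-p\bigr).
\]
The prefactor equals one when $a=1$.
\end{lem}

\begin{proof}
The measure on the right is
$\Prob(\mathcal{E}_{\sigma}(x)\le aW)=\E\,\Phi(-\mathcal{E}_{\sigma}(x)/a)$. For
$t>0$ we have
$\Phi(-t/a)\le\frac12e^{-t^{2}/(2a^{2})}\le\frac12e^{a^{2}/2}e^{-t}$, and for
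$t\le0$ we have $\Phi(-t/a)\le1$.
\end{proof}

\subsection{Curvature of the graph}

For $F\in C^{2}(\R^{d})$, set
\[
X(y)=(y,F(y)),\qquad w=(1+\norm{\nabla F}^{2})^{1/2},\qquad
N=\nabla F/w,\qquad\nu=(N,-1/w).
\]
Then $\nu$ is the outward unit normal to $\epi F$. Its derivatives are tangent
to the graph, and a tangent vector is determined by its first $d$ coordinates,
so
\begin{equation}\label{eq:weingarten}
\D\nu=\D X\,\D N.
\end{equation}
The eigenvalues $\kappa_{1},\dots,\kappa_{d}$ of $\D N$ are therefore the
principal curvatures of the graph. With $J=(\I-NN^{\T})^{1/2}$, we have
$\D N=w^{-1}J^{2}\,\nabla^{2}F$, which is similar to the symmetric matrix
$w^{-1}J\,\nabla^{2}F\,J$. In particular, $\kappa_{i}\ge0$ when $F$ is convex.
Since $J\,\nabla^{2}F\,J\preceq J(\nabla^{2}F)_{+}J$ and $J^{2}\preceq\I$,
monotonicity of eigenvalues gives
\begin{equation}\label{eq:trace-curv}
\sum_{i}(\kappa_{i})_{+}\le
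\frac{\tr_{+}\nabla^{2}F}{(1+\norm{\nabla F}^{2})^{1/2}}.
\end{equation}

\begin{defn}
Let $r>0$ and $M\ge0$. A function $F\in C^{2}(\R^{d})$ is
\emph{$(r,M)$-curved} if, at every point,
\[
r\max_{i}\kappa_{i}<1\qquad\text{and}\qquad
\sum_{i}\frac{\kappa_{i}}{1-r\kappa_{i}}\le M.
\]
\end{defn}

The sum is the (unnormalized) mean curvature of the parallel surface at depth
$r$ inside the epigraph. To verify the condition we use
\[
\mathsf{H}(F):=\sup_{y}\sum_{i}\kappa_{i}(y)_{+},\qquad
\mathsf{k}(F):=\sup_{y}\max_{i}\kappa_{i}(y)_{+}\le\mathsf{H}(F).
\]
If $\mathsf{H}(F)<\infty$ and $r\,\mathsf{k}(F)<1$, then $F$ is $(r,M)$-curved
for every
\begin{equation}\label{eq:M}
M\ge\frac{\mathsf{H}(F)}{1-r\,\mathsf{k}(F)}.
\end{equation}

\subsection{The signed distance}

In this subsection and the next, $F$ is $(r,M)$-curved, $K=\epi F$, and
\[
\rho(p):=\operatorname{dist}(p,K)-\operatorname{dist}(p,\R^{n}\setminus K).
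\]
The following lemma expresses the bound $\Delta\rho\le M$ on $\{\rho\ge-r\}$.
The local calculation is classical \citep[Section~14.6]{GT}. The global step,
which reaches depth $r$, is a version of Blaschke's rolling theorem for entire
graphs.

\begin{lem}\label{lem:distance}
If $\rho(p)\ge-r$, there is a $C^{2}$ function $\tilde\rho$ on a neighbourhood
of $p$ such that
\[
\tilde\rho\ge\rho,\qquad\tilde\rho(p)=\rho(p),\qquad
\norm{\nabla\tilde\rho(p)}=1,\qquad\Delta\tilde\rho(p)\le M.
\]
\end{lem}

\begin{proof}
For $s\in[0,r]$ we have $1-s\kappa_{i}>0$, and $\kappa_{i}/(1-s\kappa_{i})$ is
nondecreasing in $s$. Hence
\begin{equation}\label{eq:parallel}
\sum_{i}\frac{\kappa_{i}}{1-s\kappa_{i}}\le M,\qquad0\le s\le r.
\end{equation}
Put $\Psi(y,t)=X(y)-t\nu(y)$, a $C^{1}$ map. If $X(y')$ is a nearest point of
the graph to some $p'\in\R^{n}$, then $p'-X(y')$ is normal to the graph and
\begin{equation}\label{eq:foot}
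p'=\Psi(y',-\rho(p')).
\end{equation}

Suppose first that $\rho(p)>0$. Let $q=X(y)$ be a nearest point to $p$, and
write $\nu=\nu(y)$. Near $q$, the graph consists of the points
$q+\xi-\psi(\xi)\nu$ with $\xi\perp\nu$ small, where $\psi$ is $C^{2}$,
$\psi(0)=0$, $\nabla\psi(0)=0$ and $\Delta\psi(0)=\sum_{i}\kappa_{i}(y)$. For
small $\xi\perp\nu$ and small $t$, define
\[
\tilde\rho(p+\xi+t\nu):=\rho(p)+t+\psi(\xi).
\]
This is the distance from $p+\xi+t\nu$ to the point $q+\xi-\psi(\xi)\nu$ of
$K$, so $\tilde\rho\ge\rho$. Also $\nabla\tilde\rho(p)=\nu$, and
$\Delta\tilde\rho(p)\le M$ by \eqref{eq:parallel} with $s=0$.

Suppose now that $\rho(p)=-s$ with $s\in[0,r]$. The first $d$ coordinates of
$\Psi(\cdot,s)$ form the map $y\mapsto y-sN(y)$. Its Jacobian $\I-s\,\D N$ is
everywhere invertible, and it is proper because $\norm{N}\le1$. A proper local
diffeomorphism of $\R^{d}$ is a covering map, and hence a bijection
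(Hadamard's theorem). By \eqref{eq:foot}, $p$ therefore has a unique nearest
point $X(y)$ on the graph. By \eqref{eq:weingarten},
\[
\D\Psi(y,s)(v,t)=\D X\,(\I-s\,\D N)\,v-t\nu,
\]
so $\Psi$ has a $C^{1}$ local inverse at $(y,s)$. As $p'\to p$, all nearest
points to $p'$ converge to $X(y)$, by compactness and uniqueness. Thus
\eqref{eq:foot} shows that the local inverse is $p'\mapsto(y',-\rho(p'))$.

It follows that $\rho$ is $C^{1}$ near $p$, with $\rho(\Psi(y',t))=-t$.
Differentiating this identity gives $\nabla\rho(\Psi(y',t))=\nu(y')$, so $\rho$
is in fact $C^{2}$ near $p$. Differentiating again gives
\[
\nabla^{2}\rho(p)\,\nu=0,\qquad
\nabla^{2}\rho(p)\,\D X\,(\I-s\,\D N)=\D X\,\D N.
\]
Hence $\Delta\rho(p)=\sum_{i}\kappa_{i}/(1-s\kappa_{i})\le M$, and we take
$\tilde\rho=\rho$.
\end{proof}

\subsection{The scalar comparison diffusion}

Put $m=M/2$. For $t>0$ and $s\in\R$, define
\[
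h(t,s):=\Phi\Bigl(-\frac{s+mt}{\sqrt t}\Bigr)
-e^{2mr}\,\Phi\Bigl(-\frac{s+2r+mt}{\sqrt t}\Bigr).
\]
For $s\ge-r$, this is the probability that a Brownian motion with drift $m$,
started at $s$ and reflected at $-r$, is negative at time $t$
\citep[Chapter~1]{Harrison}. We need only the identities
\begin{equation}\label{eq:h}
\partial_{t}h=\tfrac12\partial_{s}^{2}h+m\,\partial_{s}h,\qquad
\partial_{s}h=-\frac{1}{\sqrt t}\,\phi\Bigl(\frac{s+mt}{\sqrt t}\Bigr)
\bigl(1-e^{-2r(s+r)/t}\bigr),
\end{equation}
which follow by differentiation. They show that $h(t,\cdot)$ increases on
$(-\infty,-r]$ and decreases on $[-r,\infty)$, and consequently that
$\partial_{t}h(t,-r)\le0$. For every real $b$,
\[
\Phi(-b-2r)=\int_{b}^{\infty}\phi(v)\,e^{-2rv-2r^{2}}\,\mathrm{d}v
\le e^{-2rb-2r^{2}}\,\Phi(-b).
\]
Taking $b=\delta+m$ gives
\begin{equation}\label{eq:hlower}
h(1,\delta)\ge\bigl(1-e^{-2r(r+\delta)}\bigr)\,\Phi(-\delta-m).
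\end{equation}

\begin{prop}\label{prop:density}
If $\delta\ge0$ and $\operatorname{dist}(p,K)\le\delta$, then
\[
\gamma(K-p)\ge\bigl(1-e^{-2r(r+\delta)}\bigr)\,\Phi(-\delta-M/2).
\]
\end{prop}

\begin{proof}
Fix $\varepsilon,\eta>0$, and let $\theta=(1-\rho_{+}/\varepsilon)_{+}$. This
function is continuous, takes values in $[0,1]$, and equals one on $K$. On
$(0,1]\times\R^{n}$, set
\begin{gather*}
u(t,p)=\E\,\theta(p+\sqrt t\,\Xi),\qquad g(t,p)=h\bigl(t,\rho(p)\vee(-r)\bigr),\\
Q(t,p)=u(t,p)-g(t,p)+\eta\bigl\{\norm{p}^{2}+(n+1)t\bigr\}.
\end{gather*}
Write $\mathcal{L}=\partial_{t}-\frac12\Delta$, so that $\mathcal{L}u=0$. We
claim that $Q\ge0$.

Suppose that $\inf Q<0$. Since $u\ge0$ and $g\le1$, a minimizing sequence is
bounded. It cannot accumulate at a point $(0,p_{*})$: along such a subsequence,
$u\to1$ if $\rho(p_{*})\le0$, and $g\to0$ if $\rho(p_{*})>0$, so that
$\liminf Q\ge0$ in both cases. The infimum is therefore attained at some
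$(t_{0},p_{0})$ with $t_{0}\in(0,1]$.

We construct a $C^{2}$ function $\tilde g\le g$ near $(t_{0},p_{0})$ such that
$\tilde g=g$ and $\mathcal{L}\tilde g\le0$ at that point. If $\rho(p_{0})<-r$,
take $\tilde g(t,p)=h(t,-r)$. Otherwise take $\tilde g(t,p)=h(t,\tilde\rho(p))$,
with $\tilde\rho$ given by Lemma~\ref{lem:distance} at $p_{0}$. The
monotonicity properties of $h$ give
\[
h\bigl(t,\rho\vee(-r)\bigr)\ge h\bigl(t,\tilde\rho\vee(-r)\bigr)
\ge h(t,\tilde\rho),
\]
with equality at $p_{0}$. At $(t_{0},p_{0})$, \eqref{eq:h} and
$\norm{\nabla\tilde\rho}=1$ give
\[
\mathcal{L}\tilde g=\partial_{s}h\cdot\bigl(m-\tfrac12\Delta\tilde\rho\bigr)\le0.
\]

Now $\tilde Q:=Q+g-\tilde g$ also has a local minimum at $(t_{0},p_{0})$
relative to $(0,1]\times\R^{n}$. At that point $\partial_{t}\tilde Q\le0$ and
$\Delta\tilde Q\ge0$, whereas
$\mathcal{L}\tilde Q=-\mathcal{L}\tilde g+\eta>0$. This contradiction proves the
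claim.

Take $t=1$, and let $\eta\downarrow0$ and then $\varepsilon\downarrow0$. We
obtain $\gamma(K-p)\ge h(1,\rho(p)\vee(-r))$ for every $p$. When
$\rho(p)\le\delta$, this is at least $h(1,\delta)$, and \eqref{eq:hlower}
completes the proof.
\end{proof}

\subsection{A uniform acceptance bound}

The curvature condition need not hold for the potential itself. It is enough to
find a suitable surface a little above its graph.

\begin{defn}
A function $F\in C^{2}(\R^{d})$ is a \emph{$\delta$-majorant} of $U_{\sigma}$ if
$F\ge U_{\sigma}$ and every point of the graph of $U_{\sigma}$ is within
Euclidean distance $\delta$ of $\epi F$.
\end{defn}

If $U$ is $C^{2}$, then $U_{\sigma}$ is a $0$-majorant of itself.

\begin{thm}\label{thm:main}
Let $\sigma>0$, and suppose that $U_{\sigma}$ has an $(r,M)$-curved
$\delta$-majorant. Then
\[
\ua_{\sigma}\ge\bigl(1-e^{-2r(r+\delta)}\bigr)\,\Phi(-\delta-M/2).
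\]
In particular, if $U$ is $C^{2}$ and $\mathsf{H}(U_{\sigma})\le1/2$, then
$\ua_{\sigma}>1/4$.
\end{thm}

\begin{proof}
Let $F$ be the majorant and $p=(x/\sigma,U(x))$. Lemma~\ref{lem:volume} with
$a=1$ gives $\alpha_{\sigma}(x)\ge\gamma(\epi U_{\sigma}-p)\ge\gamma(\epi F-p)$,
and Proposition~\ref{prop:density} applies. For the last assertion,
\eqref{eq:M} allows $r=M=1$ and $\delta=0$, and $(1-e^{-2})\,\Phi(-1/2)>0.26$.
\end{proof}

\subsection{Trace--force profiles}

We now give a sufficient condition in terms of the Hessian.

\begin{defn}
Let $G\colon[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and concave.
We call $G$ a \emph{trace--force profile} for $U\in C^{2}(\R^{d})$ if
\[
\tr_{+}\nabla^{2}U(x)\le G(\norm{\nabla U(x)})\qquad\text{for all }x.
\]
We set $\Lambda(G):=\max_{s\ge0}\{G(s)-s^{2}\}$.
\end{defn}

For convex $U$, the left-hand side is $\Delta U(x)$. For $G(s)=L_{0}+L_{1}s$,
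one has $\Lambda(G)=L_{0}+L_{1}^{2}/4$.

\begin{thm}\label{thm:trace}
Let $G$ be a trace--force profile for $U$, let $\sigma>0$, and put
$\ell=\sigma^{2}\Lambda(G)$. Then
\[
\ua_{\sigma}\ge\tfrac18\,(1+2\sqrt\ell)^{-7}\,e^{-\ell/2}.
\]
If $\ell\le1/16$, then $\ua_{\sigma}>1/4$.
\end{thm}

\begin{proof}
We first reduce to an affine profile. Let $s_{*}$ maximize $G(s)-s^{2}$. For
$s\ge0$, $t\in(0,1]$ and $s_{t}=s_{*}+t(s-s_{*})$, concavity and maximality give
\[
t\{G(s)-G(s_{*})\}\le G(s_{t})-G(s_{*})\le s_{t}^{2}-s_{*}^{2}.
\]
Dividing by $t$ and letting $t\downarrow0$ yields $G(s)\le L_{0}+L_{1}s$, where
$L_{1}=2s_{*}$ and $L_{0}=\Lambda(G)-s_{*}^{2}$. Taking $s=0$ shows that
$L_{0}\ge0$. Put $A=\sigma^{2}L_{0}$ and $B=\sigma L_{1}$, so that
$\ell=A+B^{2}/4$.

For $a>0$, the function $F=U_{\sigma}/a$ satisfies
$\tr_{+}\nabla^{2}F\le A/a+B\norm{\nabla F}$. By \eqref{eq:trace-curv} and the
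Cauchy--Schwarz inequality,
\[
\mathsf{H}(F)^{2}\le A^{2}/a^{2}+B^{2}.
\]
If $\ell\le1/16$, take $a=1$. Then
$\mathsf{H}(U_{\sigma})^{2}\le4A+B^{2}\le1/4$, and Theorem~\ref{thm:main} gives
the second assertion.

In general, take $a^{2}=1+A/2$ and put $H=(2A+B^{2})^{1/2}$. Then
\[
\mathsf{H}(F)\le H\le2\sqrt\ell,\qquad
\frac{a^{2}}{2}+\frac{H^{2}}{8}=\frac{1+\ell}{2}.
\]
Let $r=(1+H)^{-3}$, so that $rH\le4/27$. By \eqref{eq:M}, $F$ is $(r,M)$-curved
with $M=H/(1-rH)\le2H$. Since $(1-z)^{-2}\le1+3z$ on $[0,4/27]$, we also have
$M^{2}\le H^{2}+3rH^{3}\le H^{2}+3$. Lemma~\ref{lem:volume} and
Proposition~\ref{prop:density} now give
\[
\ua_{\sigma}\ge e^{-a^{2}/2}\,(1-e^{-2})\,r^{2}\,\frac{\phi(M/2)}{1+M/2}
\ge\frac{(1-e^{-2})\,e^{-7/8}}{\sqrt{2\pi}}\cdot\frac{e^{-\ell/2}}{(1+H)^{7}},
\]
where we used $1-e^{-2z}\ge(1-e^{-2})z$ on $[0,1]$. The numerical factor
exceeds $1/8$.
\end{proof}

The exponent cannot be improved, even among convex potentials.

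\begin{prop}\label{prop:sharp}
Fix $\sigma>0$ and a profile $G$ with $G(0)>0$. The infimum of $\ua_{\sigma}$,
over all dimensions and all smooth convex potentials with trace--force profile
$G$, is at most $\exp(-\sigma^{2}\Lambda(G)/2)$.
\end{prop}

\begin{proof}
Fix $s>0$ and $s/G(s)<t_{0}<t_{1}<t$. Choose a smooth convex $f$ on
$[0,\infty)$ with $f'=0$ on $[0,t_{0}]$ and $f'=s$ on $[t_{1},\infty)$, and let
$U(x)=d\,f(\norm{x}/d)$. Concavity gives $G(v)\ge vG(s)/s$ for $0\le v\le s$.
With the derivatives of $f$ evaluated at $\norm{x}/d$, we have
$\norm{\nabla U}=f'$ and
\[
\Delta U\le\frac{f''}{d}+\frac{f'}{t_{0}}
\le\frac{\sup f''}{d}+\frac{s}{t_{0}G(s)}\,G(f').
\]
Since $s/(t_{0}G(s))<1$ and $G\ge G(0)>0$, this is at most $G(f')$ for all
large $d$.

Take $x=td\,e_{1}$. As $d\to\infty$,
\[
\norm{x+\sigma Z}-\norm{x}
=\frac{2td\,\sigma Z_{1}+\sigma^{2}\norm{Z}^{2}}{\norm{x+\sigma Z}+\norm{x}}
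\longrightarrow\sigma Z_{1}+\frac{\sigma^{2}}{2t}
\]
in probability. With probability tending to one, $\mathcal{E}_{\sigma}(x)$ is
$s$ times the left-hand side. Hence
\[
\lim_{d\to\infty}\alpha_{\sigma}(x)
\le\E\exp\Bigl(-\sigma sZ_{1}-\frac{\sigma^{2}s}{2t}\Bigr)
=\exp\Bigl\{-\frac{\sigma^{2}}{2}\Bigl(\frac st-s^{2}\Bigr)\Bigr\}.
\]
Let $t\downarrow s/G(s)$ and optimize over $s>0$.
\end{proof}

\subsection{A converse for convex potentials}

Define
\[
\mathfrak{h}_{\sigma}(U):=\inf\bigl\{\delta+\mathsf{H}(F):
\delta\ge0,\ F\text{ is a $\delta$-majorant of }U_{\sigma}\bigr\}\in[0,\infty].
\]

\begin{thm}\label{thm:converse}
\textup{(i)} For every $U$ with $\mathfrak{h}=\mathfrak{h}_{\sigma}(U)<\infty$,
\[
\ua_{\sigma}\ge\frac{\Phi(-\mathfrak{h})}{4(1+\mathfrak{h})^{2}}.
\]
\textup{(ii)} Suppose that $U$ is convex and $\ua_{\sigma}\ge\alpha_{0}>0$. Put
\[
\beta=\frac{\alpha_{0}}{2}\,\Phi\Bigl(-\log\frac{2}{\alpha_{0}}\Bigr),\qquad
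R=\Bigl(2\log\frac1\beta\Bigr)^{1/2},\qquad\lambda=1+\frac{2R+1}{\beta}.
\]
Then $\mathfrak{h}_{\sigma}(U)\le R+2R(2+R^{2})\lambda^{2}$.

Consequently, over any family of dimensions, convex potentials and proposal
scales, $\ua_{\sigma}$ is bounded away from zero if and only if
$\mathfrak{h}_{\sigma}(U)$ is bounded.
\end{thm}

We use two classical facts, for convex sets $C,C'\subset\R^{n}$. The first is
log-concavity \citep{Prekopa}:
$\gamma((1-t)C+tC')\ge\gamma(C)^{1-t}\gamma(C')^{t}$ for $0<t<1$. The second is
the Gaussian isoperimetric inequality of Sudakov--Tsirelson and
\citet{Borell}: if $\gamma(C)\ge\Phi(b)$, then
$\gamma(C+t\mathbb{B})\ge\Phi(b+t)$ for $t\ge0$.

\begin{proof}
For (i), let $F$ be a $\delta$-majorant with $t=\delta+\mathsf{H}(F)<\infty$.
Apply Theorem~\ref{thm:main} with $r=1/(2+2t)$ and $M=2\mathsf{H}(F)$. As
$1-e^{-2r^{2}}\ge r^{2}$ for $r\le1/2$, this gives
$\ua_{\sigma}\ge r^{2}\Phi(-t)$. Now let $t\downarrow\mathfrak{h}$.

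For (ii), let $K=\epi U_{\sigma}$, a closed convex set. With
$b=\log(2/\alpha_{0})$, we have
$\alpha_{0}\le\Prob(\mathcal{E}_{\sigma}(x)\le b)+e^{-b}$. By independence of
$Z$ and $W$, it follows that
$\Prob(\mathcal{E}_{\sigma}(x)\le W)\ge(\alpha_{0}/2)\Phi(-b)=\beta$. Moving $p$
upwards enlarges $K-p$, so
\begin{equation}\label{eq:beta}
\gamma(K-p)\ge\beta\qquad\text{for all }p\in K.
\end{equation}
The function
\[
u(p):=\gamma(\lambda(K-p))=\Prob(p+\Xi/\lambda\in K)
\]
is smooth, positive and log-concave. Our majorant will have graph $\{u=1/2\}$.

\emph{Step 1: for each $p\in K$ there is $q$ with $\norm{q-p}\le R$ and
$u(q)\ge\Phi(1)$.} Let $C=K-p$, let $Y$ have the law of $\Xi$ conditioned on
$C$, and put $\mu=\E Y$ and $q=p+\mu$. Jensen's inequality and \eqref{eq:beta}
give
\[
e^{\norm{\mu}^{2}}\le\E e^{\langle\mu,Y\rangle}\le\beta^{-1}e^{\norm{\mu}^{2}/2},
\]
so $\norm{\mu}\le R$. Suppose that $C\subset\{z:\langle e,z\rangle\le c\}$ for a
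unit vector $e$. The random variable $c-\langle e,Y\rangle$ is nonnegative, and
its density is at most $1/(\beta\sqrt{2\pi})\le1/(2\beta)$. Its mean
$c-\langle e,\mu\rangle$ is therefore at least $\beta$. Since $C$ is an
intersection of such half-spaces, $\beta\mathbb{B}\subset C-\mu=K-q$. By
convexity,
\[
C+(R+1)\mathbb{B}\subset(K-q)+(2R+1)\mathbb{B}\subset\lambda(K-q).
\]
As $\gamma(C)\ge\beta\ge\Phi(-R)$, isoperimetry gives $u(q)\ge\Phi(1)$.

\emph{Step 2: the majorant.} We have
$u(y,v)=\E\,\Phi(\lambda\{v-U_{\sigma}(y+Z/\lambda)\})$. As a function of $v$,
this increases from $0$ to $1$ with positive derivative. By the implicit
function theorem, $\{u\ge1/2\}=\epi F$ for a smooth $F\colon\R^{d}\to\R$, and
$F$ is convex because $u$ is log-concave. A point $p\notin K$ is strictly
separated from $K$ by a hyperplane, so $u(p)<1/2$. Hence $\epi F\subset K$. By
Step~1, $F$ is an $R$-majorant of $U_{\sigma}$.

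\emph{Step 3: its curvature.} Let $u(p)=1/2$, so that $p\in K$, and take $q$
from Step~1. Concavity of $\log u$ gives
\[
\tfrac12<\log(2\Phi(1))\le\langle\nabla\log u(p),q-p\rangle
\le2R\,\norm{\nabla u(p)}.
\]
The outward normal is $\nu=-\nabla u/\norm{\nabla u}$, and at $p$
\begin{equation}\label{eq:levelset}
\sum_{i}\kappa_{i}=\frac{\nu^{\T}\nabla^{2}u\,\nu-\Delta u}{\norm{\nabla u}},\qquad
\nabla^{2}u=\lambda^{2}\,\E\bigl[(\Xi\Xi^{\T}-\I)\,
\mathbf{1}\{\Xi\in\lambda(K-p)\}\bigr].
\end{equation}
In particular, $\nu^{\T}\nabla^{2}u\,\nu\le\lambda^{2}$. To bound the Laplacian,
consider
\[
j(t):=\gamma(t(K-p))
=(2\pi)^{-n/2}\int_{K-p}t^{n}e^{-t^{2}\norm{z}^{2}/2}\,\mathrm{d}z,\qquad t>0.
\]
Differentiating and comparing with \eqref{eq:levelset} gives
$-\Delta u(p)=\lambda^{3}j'(\lambda)$. The function $j$ is log-concave, with
$j(\lambda)=1/2$, and $j(1)\ge\beta$ by \eqref{eq:beta}. Since $\lambda\ge2$,
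\[
2j'(\lambda)=(\log j)'(\lambda)
\le\frac{\log j(\lambda)-\log j(1)}{\lambda-1}
\le\frac{R^{2}/2}{\lambda-1}\le\frac{R^{2}}{\lambda}.
\]
Thus $-\Delta u(p)\le\lambda^{2}R^{2}/2$, and \eqref{eq:levelset} gives
$\sum_{i}\kappa_{i}\le4R\lambda^{2}(1+R^{2}/2)$. All the $\kappa_{i}$ are
nonnegative, so this bounds $\mathsf{H}(F)$.
\end{proof}

\section{Examples}

\subsection{General setup}

We first compare with Proposition~8 of \citet{Power}. For an operator-norm
profile $G$ and some $c>1$, that result requires $\mathcal{K}<c^{1/2}$, where
by its definition
\[
\mathcal{K}\ge\frac{c\,d\,\sigma^{2}}{2}\,\sup_{s\ge0}\frac{G(s)}{1+\sigma s}.
\]
Whatever the choice of $G$ and $c$, it can therefore apply only if
\begin{equation}\label{eq:power}
d\,\sigma^{2}\,\norm{\nabla^{2}U(x)}_{\mathrm{op}}
\le2\,(1+\sigma\norm{\nabla U(x)})\qquad\text{for all }x.
\end{equation}
Under \eqref{eq:power}, $s\mapsto2\sigma^{-2}(1+\sigma s)$ is a trace--force
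profile. Theorem~\ref{thm:trace} then applies with $\ell=3$, and bounds
$\ua_{\sigma}$ below by a numerical constant. It thus covers every potential
and scale covered by the earlier result. In the next three subsections we
obtain scales at which \eqref{eq:power} fails.

\subsection{Product and interacting potentials}

Let $U(x)=\sum_{i}V(x_{i})$, where $V''\le L_{0}+L_{1}|V'|$ with
$L_{0},L_{1}\ge0$. By the Cauchy--Schwarz inequality,
$\tr_{+}\nabla^{2}U\le dL_{0}+d^{1/2}L_{1}\norm{\nabla U}$. This profile has
$\Lambda=d\,(L_{0}+L_{1}^{2}/4)$, and so gives $\ua_{\sigma}>1/4$ at a scale
$\sigma\asymp d^{-1/2}$. \citet{Power} reaches this scale for $V(t)=|t|^{p}/p$
by a separate coordinatewise calculation. For $V=\cosh$, condition
\eqref{eq:power} forces $\sigma\le2/d$.

Independence of the coordinates is not needed.

\begin{example}
Let $U(x)=\frac14\sum_{i}x_{i}^{4}+\frac12x^{\T}Qx$, where $Q$ is symmetric and
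$\norm{Q}_{\mathrm{op}}\le b$. This includes nonconvex $\varphi^{4}$ models on
graphs of bounded degree. Put $z=(\sum_{i}x_{i}^{6})^{1/2}$. H\"older's
inequality gives $\norm{x}\le(dz)^{1/3}$, and the arithmetic--geometric mean
inequality then gives
\[
b\norm{x}\le\tfrac13z+\tfrac23b^{3/2}d^{1/2},\qquad
3\norm{x}^{2}\le d+2d^{1/2}z.
\]
As $z\le\norm{\nabla U}+b\norm{x}$, the first bound yields
$z\le\frac32\norm{\nabla U}+b^{3/2}d^{1/2}$. Hence
\[
\tr_{+}\nabla^{2}U\le3\norm{x}^{2}+bd
\le(1+b+2b^{3/2})\,d+3d^{1/2}\norm{\nabla U}.
\]
This profile has $\Lambda=(13/4+b+2b^{3/2})\,d$, so for fixed $b$ we may take
$\sigma\asymp d^{-1/2}$. By contrast, \eqref{eq:power} forces $\sigma\to0$, and
evaluating it at $x=\sigma^{-1/3}e_{1}$ gives $\sigma=O(d^{-3/4})$. If
$Q\succeq\I$, then $U$ is $1$-strongly convex and $\iota$ is bounded below. The
spectral gap bound \eqref{eq:gap} then improves from order $d^{-3/2}$ to order
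$d^{-1}$.
\end{example}

\subsection{Poisson likelihoods}

Consider a log-linear model with counts $y_{j}\ge0$, covariates
$a_{j}\in\R^{d}$ satisfying $\norm{a_{j}}\le b$, and prior precision
$Q\succeq0$:
\[
U(x)=\sum_{j}\bigl\{e^{\langle a_{j},x\rangle}-y_{j}\langle a_{j},x\rangle\bigr\}
+\tfrac12x^{\T}Qx.
\]
Assume that the posterior is proper, and that the model has an intercept with a
flat prior. The latter means that some $v$ satisfies $Qv=0$ and
$\langle a_{j},v\rangle=1$ for all $j$. With $S=\sum_{j}y_{j}$, we then have
$\sum_{j}e^{\langle a_{j},x\rangle}=S+\langle v,\nabla U(x)\rangle$, so
\[
\Delta U\le b^{2}S+\tr Q+b^{2}\norm{v}\,\norm{\nabla U}.
\]
Since $U$ is convex, Theorem~\ref{thm:trace} applies with
$\Lambda=b^{2}S+\tr Q+b^{4}\norm{v}^{2}/4$.

\begin{example}
Take $a_{j}=e_{j}$ for $1\le j\le d$, and let $Q$ be the Laplacian of a
connected graph, as in an intrinsic autoregressive prior. Assume that $S>0$.
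Then $v=(1,\dots,1)$ and $\Lambda=S+\tr Q+d/4$. If the average count and the
average degree are bounded, we may take $\sigma\asymp d^{-1/2}$. Evaluating
\eqref{eq:power} at $x=te_{1}$ and letting $t\to\infty$ gives $\sigma\le2/d$.
The admissible proposal variance thus grows by a factor of order $d$.
\end{example}

\subsection{Exponential and faster growth}

Inequality \eqref{eq:trace-curv} is wasteful in the direction of the gradient,
where the curvature of the graph carries a further factor $w^{-2}$. Using
Theorem~\ref{thm:main} directly allows faster growth, and gives exact limits.

\begin{prop}\label{prop:radial}
Let $U(x)=f(\norm{x})$, where $f\in C^{2}[0,\infty)$ and $f'(0)=0$. Suppose that
$f'(t)/t$ is positive and nondecreasing, that $f''\le C\{1+(f')^{3/2}\}$ for
some $C$, and that $f'(\lambda t)/f'(t)\to\infty$ as $t\to\infty$ for every
$\lambda>1$. Define $R_{d}$ by $R_{d}f'(R_{d})=d$. If
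$\sigma_{d}\sim\tau R_{d}/d$ with $\tau>0$, then
\[
\lim_{d\to\infty}\ua_{\sigma_{d}}=\Phi(-\tau/2).
\]
\end{prop}

\begin{proof}
We omit the subscript $d$. The function $f$ is convex, $R\to\infty$, and
$\sigma\sim\tau/f'(R)\to0$. At the point $x/\sigma$ with $\norm{x}=t>0$, the
principal curvatures of the graph of $U_{\sigma}$ are
\[
\kappa_{\mathrm{rad}}=\frac{\sigma^{2}f''(t)}{(1+\sigma^{2}f'(t)^{2})^{3/2}},\qquad
\kappa_{\mathrm{tan}}=\frac{\sigma^{2}f'(t)}{t\,(1+\sigma^{2}f'(t)^{2})^{1/2}},
\]
the latter with multiplicity $d-1$. We have
$\kappa_{\mathrm{rad}}\le C(\sigma^{2}+\sigma^{1/2})\to0$. Fix $\lambda>1$. For
$t\ge R/\lambda$, we have
$d\,\kappa_{\mathrm{tan}}\le\lambda d\sigma/R\to\lambda\tau$. For
$t\le R/\lambda$,
\[
d\,\kappa_{\mathrm{tan}}\le d\sigma^{2}\,\frac{f'(R/\lambda)}{R/\lambda}
\sim\lambda\tau^{2}\,\frac{f'(R/\lambda)}{f'(R)}\longrightarrow0.
\]
These bounds extend to $t=0$ by continuity. As $\lambda>1$ is arbitrary,
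$\mathsf{k}(U_{\sigma})\to0$ and $\limsup\mathsf{H}(U_{\sigma})\le\tau$. By
\eqref{eq:M}, for any $r>0$ and $M>\tau$, the function $U_{\sigma}$ is
$(r,M)$-curved for all large $d$. Apply Theorem~\ref{thm:main}, and let
$r\to\infty$ and $M\downarrow\tau$, to obtain
$\liminf\ua_{\sigma}\ge\Phi(-\tau/2)$.

For the reverse inequality, take $x=\lambda Re_{1}$. Since
$\sigma\norm{Z}/R\to0$ in probability,
\[
\zeta:=\frac{\norm{x+\sigma Z}-\norm{x}}{\sigma}
=\frac{2\lambda RZ_{1}+\sigma\norm{Z}^{2}}{\norm{x+\sigma Z}+\norm{x}}
\longrightarrow Z_{1}+\frac{\tau}{2\lambda}
\]
in probability. Convexity gives
$\mathcal{E}_{\sigma}(x)\ge\sigma f'(\lambda R)\,\zeta$, and
$\sigma f'(\lambda R)\to\infty$. Hence
$\limsup\alpha_{\sigma}(x)\le\Phi(-\tau/(2\lambda))$. Let $\lambda\downarrow1$.
\end{proof}

The proof also shows that, for any $r,M>0$, no dimension-free lower bound on
$\ua_{\sigma}$ for $(r,M)$-curved $U_{\sigma}$ can exceed $\Phi(-M/2)$. When
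$\delta=0$, Theorem~\ref{thm:main} is therefore optimal up to the factor
$1-e^{-2r^{2}}$.

\begin{example}
For $U(x)=\cosh\norm{x}$, we have $R_{d}\sim\log d$. The general bound of
\citet{Power} gives the scale $1/d$, and he remarks that a finer analysis gives
$(\log d)/d$. Proposition~\ref{prop:radial} identifies the limiting worst-case
acceptance probability at that scale. For $U(x)=\exp(\norm{x}^{2})$ and
$U(x)=\exp(\cosh\norm{x})$, the critical scales are $(\log d)^{1/2}/d$ and
$(\log\log d)/d$ respectively. In these two cases $f''/f'\to\infty$, so
\eqref{eq:power} fails for every $\sigma>0$.
\end{example}

\subsection{Nonsmooth perturbations}

Majorants also cover the setting of \citet{LT}. Let $U=U_{1}+U_{2}$, where
$\nabla U_{1}$ is $L$-Lipschitz and $U_{2}$ is $L'$-Lipschitz. Put
\[
b=\tfrac12Ld\sigma^{2}+L'd^{1/2}\sigma,\qquad V(x)=\E\,U(x+\sigma Z)+b.
\]
Then $V$ is smooth and $U\le V\le U+2b$. The contribution of $U_{1}$ to
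$\sigma^{2}\nabla^{2}V$ has nuclear norm at most $Ld\sigma^{2}$. That of $U_{2}$
is $\sigma\,\E\{\nabla U_{2}(x+\sigma Z)Z^{\T}\}$, with nuclear norm at most
$L'd^{1/2}\sigma$. By \eqref{eq:trace-curv}, the majorant $V(\sigma\,\cdot)$
gives $\mathfrak{h}_{\sigma}(U)\le4b$. Theorem~\ref{thm:converse}(i) then
recovers their scale $\sigma\asymp d^{-1/2}\min\{L^{-1/2},1/L'\}$.

\section{Discussion}

For log-concave targets with full support, uniform acceptance of RWM is
equivalent to a bound on mean curvature, once the graph of the potential may be
moved by a bounded distance. The sufficiency of this condition does not use
convexity, and trace--force profiles give a practical way to check it.

Some quantitative questions remain. Theorem~\ref{thm:trace} and
Proposition~\ref{prop:sharp} differ by a factor polynomial in
$\sigma^{2}\Lambda$, and we have not tried to optimize its degree. The constants
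in Theorem~\ref{thm:converse}(ii) are independent of the dimension but large.

Our results concern the worst state, and chains with a warm start may tolerate
larger steps. We have also not addressed the second question of \citet{Power},
on robust gradient-based samplers. The vector field $N$ is itself a tamed
gradient, and its divergence is the mean curvature of the graph, so it is a
natural drift to examine first.

\end{document}
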